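\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title{Some remarks on removable singularities\\ of viscosity supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{CLN3} Caffarelli, Li and Nirenberg study lower semicontinuous (LSC) functions which satisfy
\begin{equation}\label{main}
F(x,u,\nabla u,\nabla^2u)\le f(x)\quad\mbox{in the viscosity sense}
\end{equation}
away from a singular set $E$. They show that, under suitable conditions, (\ref{main}) holds on $E$ too, and that a strong maximum principle is then available. The most substantial of these results is theorem 1.2 there: \emph{every set of Lebesgue measure zero is removable, provided that $u$ also satisfies some linear uniformly elliptic inequality $Lu\le C_0$ across it.} The main purpose of this note is to give an elementary proof of that theorem, in its full generality.

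The proof in \cite{CLN3} passes through a strengthened Hopf Lemma, an estimate for slopes, the $C^{1,1}$ regularity of a convex envelope, the Alexandrov--Bakelman--Pucci (ABP) estimate, and Alexandrov's theorem on second derivatives. The subject was taken up again by Braga and Moreira \cite{BM} and by \'Swi\k{e}ch \cite{Sw}. We know these two papers only through Dinew and Dinew \cite{DD}, who give a short form of the argument for plurisubharmonic functions. That version quotes the viscosity ABP estimate, theorem 3.2 of \cite{CC}, and the regularity of the convex envelope is then contained in the quoted result; see \cite{BFM} for more on this regularity.

Our argument has two steps. Suppose that (\ref{main}) fails for a test function $\varphi$, and tilt $\varphi$ by a small linear function $p\cdot x$. The new point of contact $x_p$ is forced to lie in $E$. A single quadratic polynomial, used as a test function for $L$, then shows that
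\begin{equation}\label{idea}
|p-q|\le C|x_p-x_q|.
\end{equation}
So a ball of slopes is a Lipschitz image of a subset of $E$, and $E$ cannot have measure zero. No envelope, regularization, comparison principle or almost everywhere differentiability is involved. We use only that an LSC function attains its minimum on a compact set, and the definition of a null set. Even the ellipticity of $F$, assumed in \cite{CLN3}, is not needed.

The ingredients have a history. Tilting goes back to Alexandrov, and to Jensen's lemma (lemma A.3 in \cite{CIL}); it is also used in \cite{CLN3} for isolated singularities. Inequality (\ref{idea}) is essentially a case of lemma 1.3 in \cite{CLN3}, derived there from the strengthened Hopf Lemma. Its infinitesimal form, for semiconcave functions, underlies the measure estimates in \cite{Sa} and \cite{IS}. Our polynomial is modelled on the one which Caffarelli and Cabr\'e use for the convex envelope in lemma 3.3 of \cite{CC}. The simplification lies in two observations: such a polynomial can be applied directly to a pair of supporting planes of an LSC function, and (\ref{idea}) by itself finishes the proof.

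Section 1 is arranged as follows. The null set theorem is proved in sections 1.1 and 1.2, which can be read alone. In section 1.3 the same tilting gives theorems 1.1 and 1.3 of \cite{CLN3}, on points and submanifolds, in a few lines; we also prove their theorem 1.4. To complete the passage from singular supersolutions to the strong maximum principle, in section 2 we prove the elliptic and parabolic forms of that principle, theorems 3.1 and 4.1 of \cite{CLN3}, by one computation. The barrier used there is classical. The Hopf Lemmas of \cite{CLN3} are neither used nor treated.

\section{Removable singularities}

\subsection{Sets of measure zero}

In this section $\Omega\subset\R^n$, $n\ge1$, is a bounded domain, $f$ is upper semicontinuous in $\Omega$, and $F$ is any continuous function on $\Omega\times\R\times\R^n\times{\cal S}^{n\times n}$, where ${\cal S}^{n\times n}$ is the space of real symmetric matrices. LSC functions take values in $(-\infty,\infty]$. We write $B_r$ for the open ball of radius $r$ about the origin, and
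$$
F[\varphi]:=F(x,\varphi,\nabla\varphi,\nabla^2\varphi).
$$
A $C^2$ function $\varphi$ \emph{touches $u$ from below} at $z$ if $\varphi(z)=u(z)$ and $\varphi\le u$ near $z$. The inequality $F[u]\le f$ holds in a set $A$ in the viscosity sense if $F[\varphi](z)\le f(z)$ whenever this happens with $z\in A$. All differential inequalities for $u$ are meant in this sense.

Let $L=a_{ij}(x)\partial_{ij}+b_i(x)\partial_i+c(x)$, where, for positive constants $\lambda$ and $\Lambda$,
$$
|a_{ij}|+|b_i|+|c|\le\Lambda,\qquad a_{ij}\xi_i\xi_j\ge\lambda|\xi|^2\quad\mbox{in }\Omega,\ \forall\ \xi\in\R^n.
$$
No continuity of the coefficients is assumed.

\begin{thm}\label{null}
Let $E\subset\Omega$ be any set of Lebesgue measure zero. Suppose that $u\in LSC(\Omega)$ satisfies, for some constant $C_0$,
$$
Lu\le C_0\quad\mbox{in }\Omega,\qquad F[u]\le f\quad\mbox{in }\Omega\setminus E.
$$
Then $F[u]\le f$ in $\Omega$.
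\end{thm}

We begin with the tilting. It does not involve $L$, and $E$ may be an arbitrary set.

\begin{lem}\label{tilt}
Let $u\in LSC(\Omega)$ satisfy $F[u]\le f$ in $\Omega\setminus E$, but not at the point $0\in E$. Then there are $r,\delta>0$, $0<\rho\le1$ and $\varphi\in C^2(\overline B_r)$, with $\overline B_r\subset\Omega$, such that $w:=u-\varphi$ vanishes at $0$ and has the following property. For every $p\in B_\rho$ there is a point $x_p\in E\cap B_{r/2}$ with
\begin{equation}\label{support}
w(x)\ge \ell_p(x):=w(x_p)+p\cdot(x-x_p)\quad\mbox{in }\overline B_r,
\end{equation}
\begin{equation}\label{small}
\delta|x_p|^2\le w(x_p)\le p\cdot x_p.
\end{equation}
\end{lem}

\noindent{\bf Proof.}\ Some $\varphi_0$ touches $u$ from below at $0$ and has $F[\varphi_0](0)>f(0)$. Set $\varphi=\varphi_0-\delta|x|^2$, with $\delta$ so small that $F[\varphi](0)>f(0)$. For small $r$ we have $w\ge\delta|x|^2$ in $\overline B_r$. Let $x_p$ be a minimum point of $w-p\cdot x$ in $\overline B_r$. This gives (\ref{support}), and comparison with $x=0$ gives (\ref{small}).

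By (\ref{small}), $x_p\to0$ and $w(x_p)\to0$ as $p\to0$. Hence
$$
\lim_{p\to0}F[\varphi+\ell_p](x_p)=F[\varphi](0)>f(0)\ge\limsup_{p\to0}f(x_p).
$$
For small $p$, therefore, $x_p\in B_{r/2}$, and $\varphi+\ell_p$ touches $u$ from below at $x_p$ and violates the inequality there. So $x_p\in E$.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{null}.}\ Suppose the conclusion fails at some point of $E$, which we take as origin, and apply Lemma \ref{tilt}. The inequality $Lu\le C_0$ yields

\begin{prop}\label{lip}
There is a constant $K$ such that
$$
|p-q|\le 9K|x_p-x_q|,\qquad\forall\ p,q\in B_\rho.
$$
\end{prop}

We prove this in section 1.2. Granting it, cover $E$ by countably many balls $D_j$ of radii $r_j$. The set of $p\in B_\rho$ with $x_p\in D_j$ lies in a closed ball of radius $18Kr_j$. Since every $x_p$ is in $E$, these sets cover $B_\rho$, and so
$$
\rho^n\le(18K)^n\sum_j r_j^n.
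$$
But $E$ has measure zero, so the sum can be made arbitrarily small. This is a contradiction.
\hfill$\Box$

\subsection{A quadratic test function}

\noindent{\bf Proof of Proposition \ref{lip}.}\ Let $K>\max\{1,16/r^2\}$, and suppose that for some $p,q\in B_\rho$,
$$
\mu:=\frac{|q-p|}{9K}>|x_q-x_p|.
$$
We show that $K$ cannot exceed a bound independent of $p$ and $q$. Note that $9K\mu<2$. Put
$$
e=\frac{q-p}{|q-p|},\qquad y=x-x_p,\qquad y_1=y\cdot e,\qquad y'=y-y_1e.
$$
By (\ref{support}), the function $W:=w-\ell_p$ is nonnegative in $\overline B_r$ and vanishes at $x_p$. Using (\ref{support}) for $q$, we also have
\begin{equation}\label{wedge}
W\ge\ell_q-\ell_p=W(x_q)+(q-p)\cdot(x-x_q)\ge9K\mu\,(y_1-\mu).
\end{equation}

Consider the polynomial and the cylinder
$$
Q=K(y_1+\mu)^2-|y'|^2,\qquad
{\cal C}=\{-\mu\le y_1\le2\mu,\ |y'|\le3\sqrt K\mu\}.
$$
In ${\cal C}$ we have $|y|\le5\sqrt K\mu\le2/\sqrt K<r/2$, so ${\cal C}\subset B_r$. Moreover,
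\begin{equation}\label{Q}
Q\le9K\mu^2\le1,\qquad|\nabla Q|\le12K\mu\le3\qquad\mbox{in }{\cal C}.
\end{equation}
On the face $y_1=-\mu$ and on the side $|y'|=3\sqrt K\mu$ we have $Q\le0\le W$. On the face $y_1=2\mu$, (\ref{wedge}) gives $W\ge9K\mu^2\ge Q$. Thus
$$
W-Q\ge0\quad\mbox{on }\partial{\cal C},\qquad (W-Q)(x_p)=-K\mu^2<0.
$$
It follows that $W-Q$ attains a negative minimum over ${\cal C}$ at an interior point $z$, and
$$
\psi:=\varphi+\ell_p+Q+(W-Q)(z)
$$
touches $u$ from below at $z$.

Now $\psi(z)=(\varphi+\ell_p+W)(z)$, where $0\le W(z)<Q(z)\le1$ and, by (\ref{small}), $|\ell_p(z)|\le3r$. Together with (\ref{Q}), this bounds $\psi(z)$ and $\nabla\psi(z)$ independently of $K$, $p$ and $q$. On the other hand,
$$
\nabla^2\psi=\nabla^2\varphi-2I+2(K+1)\,e\otimes e.
$$
Consequently
\begin{equation}\label{last}
C_0\ge L\psi(z)\ge2\lambda K-C_1,
\end{equation}
where $C_1$ depends only on $n$, $\Lambda$, $r$ and $\|\varphi\|_{C^2(\overline B_r)}$. Any $K$ larger than $1$, $16/r^2$ and $(C_0+C_1)/(2\lambda)$ therefore has the required property. This proves the proposition, and with it Theorem \ref{null}.
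\hfill$\Box$

\begin{rem}
The operator $L$ enters only in (\ref{last}). Hence $Lu\le C_0$ may be replaced by $G[u]\le C_0$, for any $G$ such that $G(x,s,p,M+Ke\otimes e)\to\infty$ as $K\to\infty$, uniformly for unit vectors $e$ and bounded $(x,s,p,M)$. The Pucci operators are examples, and uniform ellipticity is not required.
\end{rem}

\begin{exam}
Some condition across $E$ is necessary. The function $u=|x_1|$ is harmonic off $E=\{x_1=0\}$, but $x_1^2$ touches it from below on $E$, so $\Delta u\le0$ fails there. Here a whole segment of slopes has the same contact point.
\end{exam}

\subsection{Points and submanifolds}

Now let $E$ be a smooth submanifold of dimension $k$, $0\le k\le n-1$, closed in $\Omega$; a single point is allowed. Write $d(x)=\dist(x,E)$. The following notion was introduced in \cite{CLN3}.

\begin{definition}
A function $u\in LSC(\Omega)$, bounded below, is \emph{lowerconical on $E$} if there are no $\bar x\in E$, $\eta\in C^\infty(\Omega)$ and $\epsilon>0$ for which
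\begin{equation}\label{cone}
(u+\eta)(x)\ge(u+\eta)(\bar x)+\epsilon\,d(x),\qquad\forall\ x\in\Omega.
\end{equation}
\end{definition}

\begin{thm}\label{conical}
If $u$ is lowerconical on $E$ and $F[u]\le f$ in $\Omega\setminus E$, then $F[u]\le f$ in $\Omega$.
\end{thm}

This contains theorems 1.1 and 1.3 of \cite{CLN3}. The proof of the latter, like the alternative one of Harvey and Lawson in appendix A of \cite{HL}, perturbs by a multiple of $d$ and assumes that $F$ is degenerate elliptic. Tilting in normal directions avoids both.

\medskip

\noindent{\bf Proof.}\ Suppose the conclusion fails at $0\in E$, and apply Lemma \ref{tilt}. Let $N$ be the normal space of $E$ at $0$, and $x^N$ the orthogonal projection of $x$ on $N$. Since $E$ is locally a smooth graph over its tangent space, near $0$ we have
$$
|x^N|\le C|x|^2\quad\mbox{for }x\in E,\qquad d(x)\le|x^N|+C|x|^2\quad\mbox{for all }x.
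$$
Fix a small $\epsilon<\delta/C$. For $p\in N$ with $|p|=\epsilon$, (\ref{small}) gives
$$
\delta|x_p|^2\le p\cdot x_p^N\le C\epsilon|x_p|^2.
$$
So $x_p=0$, and (\ref{support}) reads $w\ge p\cdot x$. Maximizing over these $p$, we find $w\ge\epsilon|x^N|\ge\epsilon d-C\epsilon|x|^2$ near $0$. Hence, for large $A$, the inequality in (\ref{cone}) holds near $\bar x=0$ with $\eta=-\nabla\varphi(0)\cdot x+A|x|^2$. As $u$ is bounded below and $\Omega$ is bounded, it holds in all of $\Omega$ once $A$ is increased. This contradicts the hypothesis.
\hfill$\Box$

\medskip

We turn to theorem 1.4 of \cite{CLN3}, a sufficient condition for being lowerconical. The proof is the classical one of adding a small multiple of a function with a pole on $E$; compare \cite{CLN1} and section 6 of \cite{HL}. For $k\le n-2$, let $S(M)$ be the sum of the $k+2$ smallest eigenvalues of $M$. It is the least trace of $M$ on a $(k+2)$-plane, so $S(M+M')\ge S(M)+S(M')$.

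\begin{thm}\label{eigen}
Let $k\le n-2$, and let $u\in LSC(\Omega\setminus E)$ be bounded below and satisfy $S(\nabla^2u)\le0$ in $\Omega\setminus E$. For $x\in E$ define $u(x)$ as the lower limit of $u$ from $\Omega\setminus E$. Then $u\in LSC(\Omega)$, and $u$ is lowerconical on $E$.
\end{thm}

\noindent{\bf Proof.}\ Lower semicontinuity is immediate. Suppose that (\ref{cone}) holds with $\bar x=0$ and $u(0)<\infty$. Then near $0$ we have $u\ge\ell+\epsilon d-A|x|^2$, for some constant $A$ and some affine $\ell$ with $\ell(0)=u(0)$.

Recall that $d^2/2$ is smooth near $E$, and that on $E$ its Hessian is the projection on the normal space. Set $\psi=\ell+Kd^2-(A+1)|x|^2$, with $K$ so large that
$$
S(\nabla^2\psi(0))=4K-2(k+2)(A+1)>0.
$$
For small $r$ we have $S(\nabla^2\psi)>0$ and $u-\psi\ge|x|^2$ in $\overline B_r$.

Off $E$ we have $\nabla^2(d^2/2)=\nabla d\otimes\nabla d+d\,\nabla^2d$ and $(\nabla^2d)\nabla d=0$. Hence, on the orthogonal complement of $\nabla d$, the matrix $\nabla^2d$ has $k$ eigenvalues $O(1)$ and $n-k-1\ge1$ eigenvalues $1/d+O(1)$. For $g=\log d+Cd$, $C>0$, it follows that near $0$
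$$
S(\nabla^2g)\ge-\frac1{d^2}+\Big(\frac1d+C\Big)\Big(\frac1d-C_2\Big),
$$
with $C_2$ depending only on $E$. Take $C=C_2+1$ and decrease $r$, so that $g<0$ and $S(\nabla^2g)>0$ in $\overline B_r\setminus E$.

By the definition of $u(0)$, for small $\tau>0$ the function $u-\psi-\tau g$ is less than $r^2$ at some point of $B_r\setminus E$. It is at least $r^2$ on $\partial B_r\setminus E$, and tends to $+\infty$ at $E$. So it has a minimum in $B_r\setminus E$, where $0\ge S(\nabla^2\psi+\tau\nabla^2g)>0$. This is absurd.
\hfill$\Box$

\section{Strong maximum principle, including parabolic operators}

Let $D$ be a relatively open subset of the half space $\{(x,t)\in\R^{n+1}:t\le T\}$; in the notation of \cite{CLN3}, $D=\Omega\cup\Sigma$. Touching is understood relative to $D$, and $\nabla$ refers to $x$ only. We assume that $F(x,t,s,p,M)$ and its first derivatives in $(s,p,M)$ are continuous, and that $(F_{M_{ij}})$ is positive definite at every point. No uniform bounds are assumed.

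\begin{thm}\label{smp}
Let $u\in LSC(D)$ and $v\in C^2(D)$ satisfy
$$
u\ge v,\qquad F[u]-u_t\le F[v]-v_t\qquad\mbox{in }D.
$$
If $u(P)=v(P)$, then $u=v$ at every point from which $P$ can be reached by a continuous curve in $D$ along which $t$ is nondecreasing.
\end{thm}

The proof in \cite{CLN3} follows Nirenberg \cite{N} and treats horizontal and vertical propagation separately. We use instead the inclined cylinders of Il'in, Kalashnikov and Oleinik \cite{IKO}, which Goffi \cite{G} has applied to continuous viscosity solutions of uniformly parabolic equations. Only small adjustments are needed, and we claim no novelty for the method.

\medskip

\noindent{\bf Proof.}\ Let $w=u-v$. Its zero set $Z$ is closed in $D$.

\medskip

\noindent{\bf Claim.}\ If $P\in Z$, $t_{P'}<t_P$ and the segment $P'P$ lies in $D$, then $P'\in Z$.

\medskip

Suppose $w(P')>0$. Write the line through $P'$ and $P$ as $x=\gamma(t)$, and set $y=x-\gamma(t)$, $\sigma=r^2-|y|^2$. Choose $r>0$ and $t_1>t_P$ so that the compact tube
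$$
{\cal T}=\{\sigma\ge0,\ t_{P'}\le t\le\min(t_1,T)\}
$$
lies in $D$ and $w$ has a positive minimum on its bottom. Let
$$
h=\theta(t)\sigma^2,\qquad\theta=e^{-Kt}-e^{-Kt_1},
$$
so that $-\theta'\ge K\theta\ge0$ in ${\cal T}$. Here $K$ is large and will be fixed below. Given $K$, take $\epsilon>0$ so small that $\epsilon h\le w$ on the bottom and $\epsilon(h+|\nabla h|+|\nabla^2h|)\le1$ in ${\cal T}$.

As $h(P)>0$, the function $w-\epsilon h$ has a negative minimum over ${\cal T}$, at a point $X$ where $0\le w<\epsilon h$. This point is not on the bottom, and $\sigma>0$, $\theta>0$ there. So ${\cal T}$ is a neighborhood of $X$ in $D$, and $v+\epsilon h$ plus a constant touches $u$ from below at $X$. By the mean value theorem, at $X$,
\begin{align*}
0&\ge F(X,v+w,\nabla v+\epsilon\nabla h,\nabla^2v+\epsilon\nabla^2h)-F[v]-\epsilon h_t\\
&=\epsilon(a_{ij}h_{ij}+b_ih_i-h_t)+cw.
\end{align*}
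Here $(a_{ij})\ge\lambda I$ and all coefficients are bounded by $\Lambda$. The positive constants $\lambda,\Lambda$ are independent of $K$ and $\epsilon$, because the arguments of $F$ stay in a fixed compact set. We have $cw\ge-\Lambda\epsilon h$, and
$$
h_i=-4\theta\sigma y_i,\quad h_{ij}=\theta(8y_iy_j-4\sigma\delta_{ij}),\quad
h_t=\theta'\sigma^2+4\theta\sigma\,y\cdot\gamma'.
$$
Dividing by $\epsilon\theta$ and using $|y|^2=r^2-\sigma$, we obtain
$$
0\ge8\lambda r^2-C\sigma+(K-\Lambda)\sigma^2,
$$
with $C$ independent of $K$. For $K>\Lambda+C^2/(32\lambda r^2)$ the right side is positive for every $\sigma$. The claim is proved.

\medskip

Since $Z$ is closed, the claim shows that with each of its points $P$ the set $Z$ contains a half ball $B\cap\{t\le t_P\}$, with $B$ centered at $P$. Now take a curve as in the theorem, and consider its first point in $Z$. If this were not the initial point, the points just before it would lie in such a half ball, and so in $Z$. Hence the initial point is in $Z$.
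\hfill$\Box$

\begin{cor}\label{ell}
Let $F$ be as above and independent of $t$, and let $\Omega\subset\R^n$ be a domain. Suppose $u\in LSC(\Omega)$ and $v\in C^2(\Omega)$ satisfy $u\ge v$ and $F[u]\le F[v]$ in $\Omega$. Then either $u>v$ in $\Omega$ or $u\equiv v$.
\end{cor}

\noindent{\bf Proof.}\ Regard $u$ and $v$ as functions on $D=\Omega\times(-\infty,0]$. A function $\varphi$ touching $u$ from below has $\varphi_t\ge0$ at the point of contact, so $F[u]-u_t\le F[v]$ in $D$. Apply Theorem \ref{smp} to horizontal curves.
\hfill$\Box$

\begin{rem}
Taking $f=F[v]$ in section 1, we see that Corollary \ref{ell} remains true when $F[u]\le F[v]$ is known only in $\Omega\setminus E$, provided that $u$ and $E$ satisfy the other hypotheses of Theorem \ref{null}, \ref{conical} or \ref{eigen}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BFM} J.E.M. Braga, A. Figalli and D. Moreira, Optimal regularity for the convex envelope and semiconvex functions related to supersolutions of fully nonlinear elliptic equations, Comm. Math. Phys. 367 (2019), 1--32.
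\bibitem{BM} J.E.M. Braga and D. Moreira, Zero Lebesgue measure sets as removable sets for degenerate fully nonlinear elliptic PDEs, NoDEA Nonlinear Differential Equations Appl. 25 (2018).
\bibitem{CC} L. Caffarelli and X. Cabr\'e, Fully nonlinear elliptic equations, Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.
\bibitem{CLN1} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations. I, J. Fixed Point Theory Appl. 5 (2009), 353--395.
\bibitem{CLN3} L. Caffarelli, Y.Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations. III: viscosity solutions, including parabolic operators, Comm. Pure Appl. Math. 66 (2013), 109--143; arXiv:1101.2833.
\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.
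\bibitem{DD} S. Dinew and \.Z. Dinew, On a problem of Chirka, arXiv:2102.01591.
\bibitem{G} A. Goffi, On the strong maximum principle for fully nonlinear parabolic equations of second order, arXiv:2307.12929.
\bibitem{HL} F.R. Harvey and H.B. Lawson, Jr., Removable singularities for nonlinear subequations, Indiana Univ. Math. J. 63 (2014), 1525--1552; arXiv:1303.0437.
\bibitem{IKO} A.M. Il'in, A.S. Kalashnikov and O.A. Oleinik, Linear equations of the second order of parabolic type, Russian Math. Surveys 17 (1962), no. 3, 1--143.
\bibitem{IS} C. Imbert and L. Silvestre, Estimates on elliptic equations that hold only where the gradient is large, J. Eur. Math. Soc. 18 (2016), 1321--1338.
\bibitem{N} L. Nirenberg, A strong maximum principle for parabolic equations, Comm. Pure Appl. Math. 6 (1953), 167--177.
\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007), 557--578.
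\bibitem{Sw} A. \'Swi\k{e}ch, A note on the upper perturbation property and removable sets for fully nonlinear degenerate elliptic PDE, NoDEA Nonlinear Differential Equations Appl. 26 (2019).
\end{thebibliography}
\end{document}
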